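\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oM}{\overline{M}}
\newcommand{\uM}{\underline{M}}

\begin{document}
\title[Stability of pseudo-stopping times]{A distance formula and some sharp stability properties of pseudo-stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikeghbali and Yor \cite{NY} characterized the random times, called pseudo-stopping times, at which all bounded martingales keep their mean. We prove a sharp stable form of their theorem. Suppose that $|\E M_\rho-\E M_0|\le\eps$ for all martingales with values in $[0,1]$. Under a mild richness assumption, $\rho$ is then within $\eps\log_2(2/\eps)$ of the set of pseudo-stopping times, for the distance $\PP[\rho\ne\sigma]$, and within $\eps\log(e/\eps)$ if all martingales are continuous. Both bounds are asymptotically exact. For an arbitrary random time, the best bounds are $1-1/e$ and $1/2$ respectively. We also answer the question, raised in \cite{NY}, whether the identity $\E[M_\infty\mid M_\rho]=M_\rho$ characterizes stopping times.
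\end{abstract}
\maketitle

\section{Introduction}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfying the usual conditions, with $\F_\infty=\bigvee_t\F_t$. A random time is a random variable with values in $[0,\infty]$. Martingales are c\`adl\`ag and, unless otherwise stated, relative to $(\F_t)$. Following Nikeghbali and Yor \cite{NY}, we call $\rho$ a \emph{pseudo-stopping time} if $\E M_\rho=\E M_0$ for all bounded martingales $M$. The notion goes back to a Brownian example of D.~Williams \cite{W}. Its failure can be measured in two natural ways.

\begin{definition}
The \emph{defect} of a random time $\rho$ is
\[
\eps(\rho)=\sup\{|\E M_\rho-\E M_0|:\ M\text{ a martingale with values in }[0,1]\},
\]
and its \emph{distance to the pseudo-stopping times} is
\[
d(\rho)=\inf\{\PP[\sigma\ne\rho]:\ \sigma\text{ a pseudo-stopping time}\}.
\]
\end{definition}

The main theorem of \cite{NY} describes the finite times with $\eps(\rho)=0$. They are those for which the dual optional projection of $\one_{\{\rho\le t\}}$ has total mass one, or equivalently those for which local martingales stopped at $\rho$ remain local martingales in the progressively enlarged filtration. When all martingales are continuous, they are also the times whose Az\'ema supermartingale is decreasing. Aksamit and Li \cite{AL} allowed infinite times, and found the form of the last criterion which is valid in every filtration. Theirs is the most general version of the theorem that we know.

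Several works deal with times of positive defect. Nikeghbali \cite{N} describes the martingales which keep their mean at a given time. Kardaras \cite{K} shows that, as far as laws of stopped optional processes are concerned, any random time is essentially a randomized stopping time after a change of probability. Yen and Yor \cite{YY} propose several indices of how far the end of a predictable set is from a stopping time, including an optional stopping discrepancy and a distance. In discrete time, Balsubramani \cite{B} expresses the worst-case cost of evaluating an e-process at a random time through an index which vanishes exactly for pseudo-stopping times. To our knowledge, it has not been shown that a time of small defect is close to a pseudo-stopping time.

We have two goals:
\begin{itemize}
\item to turn the theorems of \cite{NY} and \cite{AL} into estimates valid for all random times, and above all to find the best bound for $d(\rho)$ in terms of $\eps(\rho)$;
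\item to settle the open question of \cite[Section 2.3]{NY} on the identity $\E[M_\infty\mid M_\rho]=M_\rho$.
\end{itemize}

Section 2 contains the general results. Theorem \ref{main} gives an exact formula for $d(\rho)$ and the bounds announced in the abstract. Its case $\eps(\rho)=0$ is the theorem of \cite{NY,AL}. Theorem \ref{km} answers the open question. The answer is positive in the Brownian filtration, where a second moment identity already suffices, and we identify the only obstruction in a general filtration.

Section 3 constructs Brownian and Poisson examples which show that three of our four upper bounds for $d(\rho)$ are sharp.

Section 4 shows, by coin tossing, that the fourth is sharp too. Thus the change of the base of the logarithm from $e$ to $2$ is a true effect of jumps.

\section{Some quantitative properties of pseudo-stopping times}

\subsection{Basic facts about random times}

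The facts recalled here are standard; see \cite{DM,DMM,AL}. Let $A=A^\rho$ be the dual optional projection of $\one_{\{\rho\le t\}}$, with $A_{0-}=0$. We give it a jump $\PP[\rho=\infty\mid\F_\infty]$ at $t=\infty$, and integrals without limits are over $[0,\infty]$. Then $A_\infty\in L^2$ and $\E A_\infty=1$. The times
\[
\alpha_u=\inf\{t\ge 0:\ A_t>u\},\qquad u\ge0,\quad \inf\emptyset=\infty,
\]
are stopping times. If $H$ is bounded and optional, with an $\F_\infty$-measurable value $H_\infty$, then
\begin{equation}\label{proj}
\E H_\rho=\E\int H\,dA=\E\int_0^{A_\infty}H_{\alpha_u}\,du .
\end{equation}
For a bounded martingale $M$, this gives
\begin{equation}\label{dens}
\E M_\rho=\E[M_\infty A_\infty].
\end{equation}
Put $\mu_t=\E[A_\infty\mid\F_t]$. The optional versions of $\PP[\rho>t\mid\F_t]$ and $\PP[\rho\ge t\mid\F_t]$ are
\[
Z_t=\mu_t-A_t\qquad\text{and}\qquad \widetilde Z_t=\mu_t-A_{t-}.
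\]
Let $(\F^\rho_t)$ be the smallest right-continuous filtration containing $(\F_t)$ for which $\rho$ is a stopping time. For each $(\F^\rho_t)$-stopping time $\tau$, there is an $(\F_t)$-stopping time $T$ such that
\begin{equation}\label{reduc}
\rho\wedge\tau=\rho\wedge T
\end{equation}
(\cite[p.~186]{DMM}). Finally, the definition of the defect shows that
\begin{equation}\label{lip}
|\eps(\rho)-\eps(\sigma)|\le\PP[\rho\ne\sigma].
\end{equation}

\subsection{A stable characterization of pseudo-stopping times}

Write $\oM=\sup_tM_t$ and $\uM=\inf_tM_t$, and set
\begin{equation}\label{dual}
D(\rho)=\sup_M\ \E\big[M_0-\max(M_\rho,\ \oM-1)\big],
\end{equation}
where $M$ ranges over the bounded martingales. Set also
\[
\kappa(\rho)=\inf_C\ \E\sup_{t\ge0}|\widetilde Z_t-C_t|,
\]
where $C$ ranges over the adapted, left-continuous, nonincreasing, nonnegative processes with $C_0=1$.

Some room is needed in order to modify $\rho$. We say that \textbf{(R)} holds if at least one of the following conditions does.
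\begin{itemize}
\item[(R1)] $\rho$ is finite and, for each $t<\infty$, there is a uniform variable on $\Omega$ independent of $\F_t$.
\item[(R2)] There is a uniform variable on $\Omega$ independent of $\F_\infty$.
\end{itemize}
Condition (R1) holds for every finite time in the Brownian, Poisson and coin-tossing filtrations, even when $\F=\F_\infty$. Condition (R2) can always be achieved by extending the space.

\begin{theorem}\label{main}
Let $\rho$ be a random time and $\eps=\eps(\rho)$. The logarithmic bounds below are read as $0$ when $\eps=0$.
\begin{enumerate}
\item With $M$ ranging over the $[0,1]$-valued martingales and $\tau$ over the $(\F^\rho_t)$-stopping times,
\[
\eps=\tfrac12\E|A_\infty-1|=\tfrac12\sup_t\E|\mu_t-1|=\sup_{M,\tau}|\E M_{\rho\wedge\tau}-\E M_0|.
\]
\item $\eps^2\le\kappa(\rho)\le2\eps\log(e/\eps)$.
\end{enumerate}
If \textup{(R)} holds, then moreover:
\begin{enumerate}
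\setcounter{enumi}{2}
\item $d(\rho)=D(\rho)$. Under \textup{(R1)}, the infimum defining $d(\rho)$ may be restricted to finite times.
\item In every filtration,
\[
\eps\le d(\rho)\le\min\Big\{\eps\log_2\frac2\eps,\ 1-\frac1e\Big\}.
\]
\item If all martingales are continuous,
\[
d(\rho)\le\min\Big\{\eps\log\frac e\eps,\ \frac12\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (1) and (2), $\rho$ is a pseudo-stopping time if and only if $A_\infty=1$, if and only if $\mu\equiv1$, if and only if bounded martingales stopped at $\rho$ are $(\F_t^\rho)$-martingales, if and only if $\widetilde Z$ is left-continuous and nonincreasing. The third property passes to local martingales by density in $\mathcal H^1$ and localization. These are the criteria of \cite{NY,AL}. Part (1) only requires the computation made in those papers. The substance of the theorem lies in (3)--(5).
\end{remark}

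\begin{remark}
A random time may avoid all stopping times. By contrast, under (R), \emph{every} random time agrees with some pseudo-stopping time with probability at least $p$, for any $p<1/e$. If all martingales are continuous, any $p<1/2$ will do. We do not claim that the infimum $d(\rho)$ is attained.
\end{remark}

\begin{remark}
Condition (R) cannot simply be dropped. On $\Omega=\{-1,1\}^2$, give the point $(\xi,\eta)$ the mass $(1+a\xi\eta)/4$, with $0<a<1$. Reveal $\xi$ at time $1$ and $\eta$ at time $2$, and take $\rho=\one_{\{\eta=1\}}$. Then $A_\infty=1+a\xi/2$, so $\eps(\rho)=a/4$. But any other random time differs from $\rho$ on an atom, so $d(\rho)\ge(1-a)/4$.
\end{remark}

\begin{proof}[Proof of (1) and (2)]
The first equality in (1) follows from \eqref{dens} and $\E A_\infty=1$, which also give
\begin{equation}\label{pm}
\eps=\E(1-A_\infty)^+=\E(A_\infty-1)^+.
\end{equation}
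The second follows from martingale convergence. The third follows from \eqref{reduc}, since $M_{\cdot\wedge T}$ is again a $[0,1]$-valued martingale.

For the upper bound in (2), take $C_t=(1-A_{t-})^+$. As $0\le\widetilde Z\le1$, we have $|\widetilde Z-C|\le|\mu-1|\wedge1$. Doob's inequality gives
\[
\kappa(\rho)\le\int_0^1\min(1,2\eps/x)\,dx\le2\eps\log(e/\eps).
\]
The lower bound is an application of the classical energy formula. Given $C$, put $\Xi=\sup_t|\widetilde Z_t-C_t|$. Define $A'_{0-}=0$, $A'_t=1-C_{t+}$ for finite $t$, and $A'_\infty=1$. With $G=A-A'$, we have $G_\infty^2=\int(2G_\infty-G_t-G_{t-})\,dG_t$. The optional projection of the integrand is
\[
H_t=(Z_t-C_{t+})+(\widetilde Z_t-C_t),\qquad H_\infty=\lim_{t\to\infty}(\widetilde Z_t-C_t).
\]
Since $Z_t=\widetilde Z_{t+}$, we have $|H|\le2\Xi$. Hence, by \eqref{proj},
\[
4\eps^2\le\E(A_\infty-1)^2=\E H_\rho-\E\int H\,dA'\le4\,\E\,\Xi .\qedhere
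\]
\end{proof}

The inequality $\eps\le d(\rho)$ follows from \eqref{lip}. It remains to prove the upper bounds of (4) and (5) for $D(\rho)$, and to prove (3). These are the objects of the next two subsections.

\subsection{Two martingale inequalities}

Condition (R) is not used in this subsection. The first inequality rests on a submartingale in the spirit of the Az\'ema--Yor martingales \cite{AY}, modified so as to discard the large jumps of the running maximum.

\begin{proposition}\label{key}
Let $b=2$, or let $b=e$ if all martingales are continuous. For every random time $\rho$ and every $L\ge0$,
\[
D(\rho)\le L\,\eps(\rho)+b^{-L}.
\]
In particular $D(\rho)\le\eps\log_b(b/\eps)$, where $\eps=\eps(\rho)$.
\end{proposition}

\begin{proof}
Let $M$ be a bounded martingale. Subtracting $M_0$ does not change the expression in \eqref{dual}, so we assume $M_0=0$. Put
\[
S_t=\sup_{s\le t}M_s,\qquad X=\max(M+1,S),\qquad U=X-S.
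\]
Then $X$ is a bounded submartingale, $0\le U\le1$ and $U_0=1$. Next put
\[
V_t=L\wedge\Big(S_t-\sum_{0<s\le t}(\Delta S_s-1)^+\Big),\qquad Q=S-V,
\]
\[
W=b^{V-L},\qquad N=V+(1-W)U .
\]
The processes $V$ and $Q$ are nondecreasing and start from $0$, and $\Delta V\le1$. Since $1-b^{-x}\le x\wedge1$ for $x\ge0$,
\begin{equation}\label{range}
0\le N\le(V+1)\wedge L,\qquad N_0=1-b^{-L}.
\end{equation}

\emph{a) $N+Q$ is a submartingale.} We have $dW\le W_-\,dV$ as measures. For the continuous parts, this holds because $\log b\le1$. Jumps occur only when $b=2$, and then we use $2^x-1\le x$ on $[0,1]$. Now $N+Q=S+(1-W)U$, and $W$ has finite variation. Integration by parts gives
\begin{align*}
d(N+Q)&=dS+(1-W_-)(dX-dS)-U\,dW\\
&=(1-W_-)\,dX+(W_-\,dS-U\,dW).
\end{align*}
The last bracket is a positive measure, because $U\,dW\le W_-\,dV\le W_-\,dS$. Also $0\le 1-W_-\le1$. So $N+Q$ is a bounded local submartingale, hence a submartingale.

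\emph{b) For all $t\in[0,\infty]$,}
\begin{equation}\label{path}
N_t+Q_\infty\le\max(M_t+1,\oM).
\end{equation}
If $Q_\infty=Q_t$, the left side equals $X_t-W_tU_t\le X_t$, and \eqref{path} follows. If $Q_\infty>Q_t$, then either $V_\infty=L$, or $V_\infty<L$ and $S$ has a jump larger than $1$ after $t$, at which $\Delta V=1$. In both cases $V_\infty\ge(V_t+1)\wedge L\ge N_t$. So the left side is at most $V_\infty+Q_\infty=\oM$.

\emph{c) Conclusion.} By \eqref{proj}, \eqref{range} and \eqref{pm},
\[
\E N_\rho\ge\int_0^1\E N_{\alpha_u}\,du-L\,\E(1-A_\infty)^+=\int_0^1\E N_{\alpha_u}\,du-L\eps .
\]
By a) and optional stopping, $\E N_{\alpha_u}+\E Q_\infty\ge1-b^{-L}$ for each $u$. Taking $t=\rho$ in \eqref{path}, we obtain
\[
\E\max(M_\rho+1,\oM)\ge1-b^{-L}-L\eps,
\]
which is the first claim. For the second, take $L=\log_b(1/\eps)$, or let $L\to\infty$ if $\eps=0$.
\end{proof}

\begin{proposition}\label{univ}
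For every random time, $D(\rho)\le1-1/e$. If all martingales are continuous, $D(\rho)\le1/2$.
\end{proposition}

\begin{proof}
Let $M$ be a bounded martingale with $M_0=0$, and put $\Pi=\min(-\uM,1-\oM)$. Then $-\max(M_\rho,\oM-1)\le\Pi\le1$, so it is enough to bound $\E\Pi$.

Fix $x\in(0,1)$ and let $T=\inf\{t:M_t<-x\}$. On $\{\Pi>x\}$ we have $M_T\le-x$, and everywhere $M_T\le\oM\le1-\Pi$. Therefore
\[
0=\E M_T\le-x\,\PP[\Pi>x]+\E[1-\Pi;\ \Pi\le x].
\]
The Lipschitz function $g(x)=\E[\Pi\wedge x]$ thus satisfies $g+g'\le1$ almost everywhere on $(0,1)$, and $g(0)\le0$. Integrating $(e^xg)'\le e^x$ gives $\E\Pi=g(1)\le1-1/e$.

If $M$ is continuous, then on $\{\Pi>x\}$ it hits $-x$ before $1-x$. By optional stopping, this has probability at most $1-x$. Hence $\E\Pi\le\int_0^1(1-x)\,dx=1/2$.
\end{proof}

\subsection{The distance formula}

Assume (R). Let $\mathcal T$ be the set of finite random times in case (R1), and the set of all random times in case (R2).

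We shall use a separation argument of the kind familiar from Strassen's work \cite{S}. The convexity it requires comes from the next lemma, which replaces a mixture of two times by a single time on the same space. For related approximations of randomized objects by nonrandomized ones, see \cite{BL}.

\begin{lemma}\label{mix}
Let $\rho,\sigma_1,\sigma_2\in\mathcal T$ and $\eta>0$. There is $\sigma\in\mathcal T$ such that
\[
\E\big|A^\sigma_\infty-\tfrac12(A^{\sigma_1}_\infty+A^{\sigma_2}_\infty)\big|\le\eta,
\qquad
\PP[\sigma\ne\rho]\le\tfrac12\big(\PP[\sigma_1\ne\rho]+\PP[\sigma_2\ne\rho]\big)+\eta .
\]
\end{lemma}

\begin{proof}
Fix $h>0$. In case (R1), choose $t<\infty$ with $\PP[\sigma_1\vee\sigma_2>t]\le h$. In case (R2), take $t=\infty$. The binary digits of a uniform variable provide a sequence $(r_n)$ of independent fair signs, independent of $\F_t$. The subspaces $r_nL^2(\F_t)$ of $L^2(\F)$ are orthogonal. By Bessel's inequality, for each $E\in\F$,
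\begin{equation}\label{bessel}
\E[r_n\one_E\mid\F_t]\longrightarrow0\quad\text{in }L^2 .
\end{equation}

We claim that, for $i=1,2$,
\begin{equation}\label{unif}
\limsup_{n\to\infty}\ \sup_{|M|\le1}\big|\E[r_nM_{\sigma_i}]\big|\le2\sqrt h+3h,
\end{equation}
the supremum being over martingales. Let $A$ and $(\alpha_u)$ be associated with $\sigma_i$. Put $T_0=0$, $T_j=\alpha_{jh}$ for $j\ge1$, and $T_\infty=\infty$. The events $E_j=\{T_j\le\sigma_i<T_{j+1}\}$, $0\le j<\infty$, and $E_\infty=\{\sigma_i=\infty\}$ partition $\Omega$. The measure $dA$ gives mass at most $h$ to each open interval $(T_j,T_{j+1})$. So, for $|M|\le1$, \eqref{proj} and Doob's $L^2$ inequality give
\begin{align*}
\E\sum_{j\le\infty}\one_{E_j}(M_{\sigma_i}-M_{T_j})^2
&=\sum_{j<\infty}\E\int_{(T_j,T_{j+1})}(M_s-M_{T_j})^2\,dA_s\\
&\le4h\sum_{j<\infty}\E(M_{T_{j+1}}-M_{T_j})^2\le4h .
\end{align*}
Choose a finite set $J$ of indices with $\sum_{j\notin J}\PP[E_j]\le h$. On $E_j\cap\{\sigma_i\le t\}$ we have $T_j\le t$. Hence
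\[
\E\Big|M_{\sigma_i}-\sum_{j\in J}\one_{E_j}M_{T_j\wedge t}\Big|\le2\sqrt h+3h .
\]
Moreover $|\E[r_n\one_{E_j}M_{T_j\wedge t}]|\le\E\big|\E[r_n\one_{E_j}\mid\F_t]\big|$. This bound does not depend on $M$, and it tends to $0$ by \eqref{bessel}. This proves \eqref{unif}.

Let $\sigma=\sigma_1$ on $\{r_n=1\}$ and $\sigma=\sigma_2$ on $\{r_n=-1\}$. Then
\[
M_\sigma-\tfrac12(M_{\sigma_1}+M_{\sigma_2})=\tfrac12r_n(M_{\sigma_1}-M_{\sigma_2}).
\]
By \eqref{dens} and \eqref{unif}, the first inequality of the lemma holds if $h$ is small and $n$ is then large. The second holds for large $n$, since $\E[r_n\one_{\{\sigma_i\ne\rho\}}]\to0$ by \eqref{bessel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
\emph{a) The inequality $D\le d$.} For any random time $\sigma$ and bounded martingale $M$,
\[
M_\sigma\le\max(M_\rho,\oM-1)+\one_{\{\sigma\ne\rho\}}.
\]
If $\sigma$ is a pseudo-stopping time, taking expectations gives $D(\rho)\le\PP[\sigma\ne\rho]$. This step does not use (R).

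\emph{b) An approximate solution.} Let $\mathcal K$ be the norm closure, in $L^1(\F_\infty)\times\mathbb R$, of
\[
\{(A^\sigma_\infty,r):\ \sigma\in\mathcal T,\ r\ge\PP[\sigma\ne\rho]\}.
\]
By Lemma \ref{mix}, $\mathcal K$ is stable under taking midpoints. Being closed, it is convex. We show that $(1,D(\rho))\in\mathcal K$.

Suppose not. The Hahn--Banach theorem and \eqref{dens} then provide a bounded martingale $M$, a real $\lambda$ and $\gamma>0$ such that
\[
\lambda r-\E M_\sigma\ge\lambda D(\rho)-\E M_0+\gamma
\qquad\text{for all }\sigma\in\mathcal T,\ r\ge\PP[\sigma\ne\rho].
\]
Letting $r\to\infty$ shows that $\lambda\ge0$, and taking $\sigma=0$ excludes $\lambda=0$. So we may assume $\lambda=1$, and then
\begin{equation}\label{sep}
\E\big[M_\sigma-\one_{\{\sigma\ne\rho\}}\big]\le\E M_0-D(\rho)-\gamma\qquad\text{for all }\sigma\in\mathcal T .
\end{equation}
Let $\tau$ be the first nonnegative rational, in a fixed enumeration, with $M_\tau>\oM-\gamma/2$. Take $\sigma=\rho$ on $\{M_\rho\ge\oM-1\}$ and $\sigma=\tau$ elsewhere. Then $\sigma\in\mathcal T$, and the left side of \eqref{sep} is at least
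\[
\E\max(M_\rho,\oM-1)-\gamma/2\ge\E M_0-D(\rho)-\gamma/2,
\]
a contradiction.

\emph{c) An exact solution.} We iterate, as in the proof of the open mapping theorem. By b), part (1) and Proposition \ref{key}, for each $\rho\in\mathcal T$ and $\delta>0$ there is $\rho'\in\mathcal T$ with
\[
\PP[\rho'\ne\rho]\le D(\rho)+\delta,\qquad\eps(\rho')\le\delta,\qquad D(\rho')\le\delta .
\]
Fix $\eta>0$. Start from $\rho_0=\rho$, and obtain $\rho_{n+1}$ from $\rho_n$ in this way with $\delta=\eta2^{-n}$. Then
\[
\sum_{n\ge0}\PP[\rho_{n+1}\ne\rho_n]\le D(\rho)+4\eta .
\]
By the Borel--Cantelli lemma, $(\rho_n)$ is almost surely eventually constant. Its limit $\sigma$ belongs to $\mathcal T$ and satisfies $\PP[\sigma\ne\rho]\le D(\rho)+4\eta$. By \eqref{lip}, $\eps(\sigma)=\lim\eps(\rho_n)=0$, so $\sigma$ is a pseudo-stopping time.
\end{proof}

Parts (4) and (5) now follow from Propositions \ref{key} and \ref{univ}, and Theorem \ref{main} is proved.

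\subsection{Around a question of Nikeghbali and Yor}

Knight and Maisonneuve \cite{KM} proved that an $\F_\infty$-measurable time $\rho$ is a stopping time if $\E[M_\infty\mid\F_\rho]=M_\rho$ for all bounded martingales. Here $\F_\rho$ is generated by the values at $\rho$ of the optional processes. Nikeghbali and Yor observed that conditioning on the pair $(M_\rho,\rho)$ is enough, and asked whether one can condition on $M_\rho$ alone. Consider the properties:
\begin{itemize}
\item[(a)] $\E[M_\infty\mid M_\rho]=M_\rho$ for every bounded martingale $M$;
\item[(b)] $\E[M_\infty M_\rho]=\E[M_\rho^2]$ for every bounded martingale $M$.
\end{itemize}
In \cite{NY}, the identity in (a) is required only on $\{\rho<\infty\}$. This makes no difference: if $g=\E[M_\infty-M_\rho\mid M_\rho]$ vanishes on that event, then $\E g^2=\E[g\,(M_\infty-M_\rho)]=0$.

We call the filtration \emph{nowhere flat} if there is a sequence of bounded martingales which, almost surely, have no common interval of constancy. The Brownian and Poisson filtrations are nowhere flat: stop the Brownian motion, or the compensated Poisson process, on leaving $[-n,n]$.

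\begin{theorem}\label{km}
\begin{enumerate}
\item In any filtration, if $\rho$ is $\F_\infty$-measurable, then each of \textup{(a)} and \textup{(b)} is equivalent to the existence of a stopping time $T\le\rho$ such that every bounded martingale is a.s.\ constant on $[T,\rho]$.
\item In a nowhere flat filtration, for any random time $\rho$, each of \textup{(a)} and \textup{(b)} is equivalent to
\begin{equation}\label{H}
\PP[\rho\le t\mid\F_\infty]=\PP[\rho\le t\mid\F_t]\qquad\text{for all }t\ge0 .
\end{equation}
In particular, in such a filtration, an $\F_\infty$-measurable time satisfies \textup{(a)} or \textup{(b)} if and only if it is a stopping time.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If $M_\rho=M_T$ for a stopping time $T$, the identity in (a) follows from optional stopping. Under \eqref{H}, martingales remain martingales in $(\F^\rho_t)$ (this is the $(H)$ hypothesis; see \cite{BY} and \cite[Section 3.4]{NY}), and (a) follows from optional stopping in that filtration. For the remaining implications, assume (b). Below, $M$ and $N$ are bounded martingales.

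\emph{Step 1.} Polarizing (b), we get
\begin{equation}\label{pol}
\E[M_\infty N_\rho]+\E[N_\infty M_\rho]=2\,\E[M_\rho N_\rho].
\end{equation}
With $N=1$, this says that $\rho$ is a pseudo-stopping time. So $A_\infty=1$, and $N_{\cdot\wedge\rho}$ is always an $(\F^\rho_t)$-martingale.

Fix $t$ and apply \eqref{pol} to $M_{\cdot\wedge t}$ and $N-N_{\cdot\wedge t}$. The first and last expectations both become $\E[M_t(N_\rho-N_{\rho\wedge t})]$. This is zero, because $M_t(N-N_{\cdot\wedge t})$ is a bounded martingale starting from $0$. There remains
\[
\E[(N_\infty-N_t)M_{\rho\wedge t}]=0 .
\]
As $N$ is arbitrary, $\E[M_{\rho\wedge t}\mid\F_\infty]$ is $\F_t$-measurable.

\emph{Step 2.} Take $0=t_0<\dots<t_k=\infty$ and put $\delta_i=M_{\rho\wedge t_{i+1}}-M_{\rho\wedge t_i}$. Step 1 gives
\[
\E[N_\infty\delta_i]=\E[N_{t_{i+1}}\delta_i],\qquad \E[N_\rho\delta_i]=\E[N_{\rho\wedge t_{i+1}}\delta_i].
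\]
Also $\E[(N_\infty-N_\rho)M_0]=0$, since $M_0N$ is a bounded martingale. Summing over $i$,
\[
\E[(N_\infty-N_\rho)M_\rho]=\E\sum_i\one_{\{t_i<\rho<t_{i+1}\}}(N_{t_{i+1}}-N_\rho)(M_\rho-M_{t_i}).
\]
Let the finite points of the subdivision be the multiples of $2^{-n}$ in $[0,n]$. The right side tends to $0$ as $n\to\infty$, by right continuity and bounded convergence. Therefore
\[
\E[N_\infty M_\rho]=\E[N_\rho M_\rho]=\E\int NM\,dA=\E\Big[N_\infty\int M\,dA\Big],
\]
that is, $\E[M_\rho\mid\F_\infty]=\int M\,dA$.

\emph{Step 3.} Let $K$ be the distribution function of a regular conditional law of $\rho$ given $\F_\infty$, and put $G=K-A$. Then $G_\infty=0$, and Step 2 says that $\int M\,dG=0$. Applying this to $M_{\cdot\wedge t}$ and using right continuity, we get, almost surely,
\begin{equation}\label{MG}
M_tG_t=\int_{[0,t]}M_s\,dG_s\qquad\text{for all }t\ge0 .
\end{equation}
Fix a path satisfying \eqref{MG}. We claim that if $|G|$ is bounded away from $0$ on an interval $[s,u)$, then $M$ is constant on $[s,u]$.

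Indeed, dividing \eqref{MG} by $G_t$ shows that $M$ has finite variation on $[s,u)$. The product rule for Stieltjes integrals turns \eqref{MG} into $G_-\,dM=0$ on $(s,u)$, so $M$ is constant on $[s,u)$. If $u<\infty$, comparing the jumps at $u$ in \eqref{MG} gives $G_{u-}\Delta M_u=0$, hence $\Delta M_u=0$. If $u=\infty$, we use $M_\infty=\lim M_t$.

\emph{Step 4.} In case (1), $K_t=\one_{\{\rho\le t\}}$. Let $T=\alpha_0$. By \eqref{proj}, $\PP[\rho<T]=0$. If $T<s<\rho$, then $G=-A\le-A_s<0$ on $[s,\rho)$. So $M$ is constant on $[s,\rho]$, and by right continuity on $[T,\rho]$.

In case (2), \eqref{MG} holds outside one null set for all the martingales of the given sequence. If $G_s\ne0$ for some $s$, then Step 3 and the right continuity of $G$ give them a common interval of constancy. Hence $G\equiv0$ almost surely. So $K=A$ is adapted, which is \eqref{H}.
\end{proof}

\begin{remark}
Without any hypothesis the answer to the question is negative. If $\F_t$ is trivial for $t<1$ and $E\in\F_1$ is nontrivial, then $\rho=\frac12\one_E$ satisfies (a) and is not a stopping time. The same is true of a nondegenerate time independent of $\F_\infty$.
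\end{remark}

\section{Some constructions of extremal random times}

All our examples are finite and $\F_\infty$-measurable, and satisfy (R1). The lower bounds come from one observation. If $M$ is a bounded martingale with $M_0=0$, then the inequality $D\le d$ gives
\begin{equation}\label{test}
M_\rho\ge\oM-1\ \text{ a.s.}\quad\Longrightarrow\quad d(\rho)\ge-\E M_\rho .
\end{equation}
This remains true after adding independent randomness to the space.

\subsection{First examples}

\begin{proposition}
The constants $1/2$ and $1-1/e$ in Theorem \ref{main} are optimal, in the Brownian and Poisson filtrations respectively.
\end{proposition}

\begin{proof}
Let $M$ be a Brownian motion from $0$, stopped when its range first has length $1$, and let $\rho$ be the first time at which $M=\uM$. Then $M_\rho=\oM-1$, and $\E\oM=-\E\uM$ by symmetry. So $\E M_\rho=-1/2$, and $d(\rho)=1/2$.

Next, let $J$ be the first jump time of a Poisson process of rate $1$, and let $M$ be the compensated process stopped at $J\wedge1$. Then $\oM-1=-(J\wedge1)$. For $0<\theta<1$, the time $\rho=\theta(J\wedge1)$ satisfies $M_\rho=-\theta(J\wedge1)$. By \eqref{test}, $d(\rho)\ge\theta(1-1/e)$.
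\end{proof}

\subsection{A Brownian time with small defect}

Like Williams' time, the next example looks ahead and then steps back to an earlier record of the path.

\begin{proposition}\label{brown}
In the Brownian filtration, for each $\ell>1$ there is a finite random time $\rho$ with
\[
\eps(\rho)=\frac{e^{-\ell}}{2\ell+1},\qquad d(\rho)\ge\Big(\ell+\frac13\Big)\eps(\rho).
\]
Consequently $d(\rho)\sim\eps(\rho)\log(e/\eps(\rho))$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
Let $B$ be the Brownian motion, $S$ its running maximum and $T_x$ its hitting time of $x$. Put
\[
\zeta=\inf\{t:S_t-B_t=1\},\qquad\Gamma=S_\zeta .
\]
It is classical that $\Gamma$ is exponential with mean $1$ (see \cite{L}). Let $\Theta$ be a uniform variable on $(0,1)$ which is a function of $B_{\zeta+1}-B_\zeta$. It is independent of $\F_\zeta$. Set $c=e^{-\ell}/(\ell+\frac12)$ and
\[
q(x)=\begin{cases}0,&x<1,\\ cxe^x,&1\le x<\ell,\\ 1,&x\ge\ell,\end{cases}
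\qquad\qquad\Lambda=\{\Theta<q(\Gamma)\}.
\]
Note that $0\le q\le1$. On $\Lambda$, we define a level $Y\le\Gamma\wedge\ell$ as follows. If $\Gamma<\ell$, then $Y=\Gamma-1$. If $\Gamma\ge\ell$, then $Y$ is a function of $\Theta$ having the probability density $ce^\ell(x+1)$ on $[\ell-1,\ell]$. Combining the two cases,
\begin{equation}\label{lawY}
\PP[\Lambda,\ Y\in dx]=c(x+1)\,dx,\qquad0\le x\le\ell .
\end{equation}
Let $\rho=T_Y$ on $\Lambda$, and $\rho=\zeta$ elsewhere.

We first compute $A_\infty$. Let $N$ be a bounded martingale, necessarily continuous. By the strong Markov property, on the event $\{\Gamma\ge x\}=\{T_x<\zeta\}\in\F_{T_x}$, the conditional law of $(\Gamma,\Theta)$ given $\F_{T_x}$ is deterministic. For $x<x'$, the event $E=\Lambda\cap\{x\le Y<x'\}$ is determined by $(\Gamma,\Theta)$ and contained in $\{\Gamma\ge x\}$. Hence
\[
\E[N_{T_x};E]=\PP[E]\,e^x\,\E[N_\infty;\Gamma\ge x].
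\]
Sum over a subdivision of $[0,\ell]$ and let its mesh tend to $0$. Since $x\mapsto T_x$ is left-continuous, \eqref{lawY} gives
\[
\E[N_\rho;\Lambda]=\int_0^\ell c(x+1)e^x\,\E[N_\infty;\Gamma\ge x]\,dx
=\E\big[N_\infty\,c(\Gamma\wedge\ell)e^{\Gamma\wedge\ell}\big].
\]
On the other hand, $\E[N_\rho;\Lambda^c]=\E[N_\infty(1-q(\Gamma))]$. By \eqref{dens},
\[
A_\infty-1=c(\Gamma\wedge\ell)e^{\Gamma\wedge\ell}-q(\Gamma)
=c\,\Gamma e^\Gamma\one_{\{\Gamma<1\}}-\frac{\one_{\{\Gamma\ge\ell\}}}{2\ell+1}.
\]
So \eqref{pm} gives $\eps(\rho)=c/2=e^{-\ell}/(2\ell+1)$.

Now let $M$ be $B$ stopped at $\zeta\wedge T_\ell$, so that $\oM=\Gamma\wedge\ell$. On $\{\Gamma<\ell\}$, we have $M_\rho=M_\infty=\Gamma-1$. On $\{\Gamma\ge\ell\}$, we have $M_\infty=\ell$ and $M_\rho=Y\ge\ell-1$. Thus \eqref{test} applies, and
\[
d(\rho)\ge\E[M_\infty-M_\rho]=c\int_{\ell-1}^\ell(\ell-x)(x+1)\,dx=\frac c2\Big(\ell+\frac13\Big).
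\]
Finally $\log(e/\eps(\rho))\sim\ell$, and Theorem \ref{main} (5) gives the matching upper bound.
\end{proof}

\section{A discrete example: coin tossing and the base two}

Let $(\xi_k)_{k\ge1}$ be independent fair signs, and let $\F_t$ be the completion of $\sigma(\xi_k,\ k\le t)$. The discrete version of the last construction has a larger distance for the same defect.

\begin{proposition}
In this filtration, for each $n\ge1$ there is a random time $\rho$ with values in $\{0,\dots,n\}$ such that
\[
\eps(\rho)=\frac{2^{-n}(1-2^{-n})}{n},\qquad d(\rho)\ge2^{-n}.
\]
Consequently $d(\rho)\sim\eps(\rho)\log_2(2/\eps(\rho))$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the length of the initial run of $+1$'s in $\xi_1,\dots,\xi_n$, so that $\PP[\Gamma\ge k]=2^{-k}$ for $0\le k\le n$. Let $\Theta$ be a uniform variable built from $(\xi_k)_{k>n}$. Put
\[
c=2^{1-n}/n,\qquad q(k)=ck2^k\quad(0\le k<n),\qquad q(n)=1 .
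\]
Then $0\le q\le1$ and $q(0)=0$. Let $\rho=\Gamma-1$ if $\Theta<q(\Gamma)$, and $\rho=n$ otherwise.

For $k<n$, we have $\PP[\rho=k]=c(k+1)/2$. The event $\{\rho=k\}$ is contained in the atom $\{\Gamma\ge k\}$ of $\F_k$. Hence
\[
\PP[\rho=k\mid\F_k]=c(k+1)2^{k-1}\one_{\{\Gamma\ge k\}}\quad(k<n),\qquad\PP[\rho=n\mid\F_n]=1-q(\Gamma).
\]
These are the jumps of $A$. Since $\sum_{k=0}^j(k+1)2^{k-1}=j2^j+\frac12$, adding them gives
\[
A_\infty=1+\frac c2-\frac1n\one_{\{\Gamma=n\}} .
\]
By \eqref{pm}, $\eps(\rho)=\frac c2(1-2^{-n})$, as claimed.

Let $M$ be the random walk $\sum_{k\le t}\xi_k$, stopped at $(\Gamma+1)\wedge n$. Then $\oM=\Gamma$. In both cases of the definition of $\rho$ we have $M_\rho=\Gamma-1$, because $\rho=n$ forces $\Gamma<n$ almost surely. So \eqref{test} gives
\[
d(\rho)\ge1-\E\Gamma=2^{-n}.
\]
Finally $\log_2(2/\eps(\rho))\sim n$, and Theorem \ref{main} (4) gives the matching upper bound.
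\end{proof}

\end{document}
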